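\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pa}{pa}
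\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Last-iterate convergence of CFR under sampling]{Last-iterate convergence of counterfactual regret minimization under sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 91A26, 91A18; secondary 62L20, 90C33.}
\keywords{Regret matching; counterfactual regret minimization; last-iterate convergence; monotone games; variational stability.}

\begin{abstract}
Counterfactual regret minimization (CFR) solves games of imperfect information by running regret matching at every decision point, often on sampled payoffs. We study its current strategy under bounded, unbiased feedback. We show that CFR, CFR$^+$ and their Monte Carlo versions converge almost surely, without modification, in every strictly monotone game, and more generally whenever there is a globally variationally stable equilibrium. We then treat all monotone games, including two-player zero-sum extensive-form games. With a quadratic penalty of any fixed weight, centered at a reference strategy that is reset on an explicit game-independent schedule, the current strategy of Monte Carlo CFR$^+$ converges almost surely to the Nash equilibria of the unpenalized game. If the penalty is centered at the average strategy, both CFR and CFR$^+$ converge to a single equilibrium. In strongly stable games with persistent noise, we obtain the rate $n^{-1/4}\sqrt{\log n}$ and show that its exponent is exact.
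\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Regret matching \citep{HM00} is a simple rule for repeated decisions: an agent records how much she would have gained by playing each action throughout, and she chooses actions with probabilities proportional to the positive gains. The rule has no step-size. Its variant regret matching$^+$ \citep{Tam14} also resets negative entries of the record to zero. Running one of these rules at every decision point of a game tree gives \emph{counterfactual regret minimization} (CFR) \citep{ZJBP07} and CFR$^+$. When the tree is too large to traverse, payoffs are estimated from sampled plays, which gives \emph{Monte Carlo CFR} \citep{LWZB09}. These algorithms underlie the main successes of computer poker \citep{BBJT15,BS19}.

Their classical guarantee concerns the \emph{average} strategy in a zero-sum game. The current strategy, or last iterate, can diverge even in rock--paper--scissors \citep{LKL21}. A standard remedy is to penalize each player's distance from a reference strategy and to move the reference from time to time \citep{Per21}. \citet{Meng25} proved that CFR$^+$ converges in a game penalized in this way, provided that the reference is fixed, all actions have a minimum probability, and payoffs are computed exactly. \citet{Mas25} observed experimentally that the penalty also improves the last iterate under sampling, and they left open how to combine it with CFR for last-iterate convergence. This paper addresses the mathematical part of their question: \emph{does the current strategy of penalized CFR converge to a Nash equilibrium when payoffs are sampled?}

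\subsection*{Summary of contributions}

We answer this question affirmatively. Our only assumptions on the feedback are that it is bounded and unbiased, which covers external sampling and outcome sampling with exploration. Unless stated otherwise, updates may be simultaneous or alternating.

First, we show that regret matching and regret matching$^+$ converge almost surely to a globally variationally stable equilibrium whenever there is one (Theorem~\ref{thm:stable}). This covers all strictly monotone games, and hence all penalized zero-sum games with a fixed reference. The payoff gradients need only be continuous, and no minimum action probability is imposed. For CFR without resets of negative regrets, the result appears to be new even with exact feedback.

Second, we treat monotone games with no strictness, such as zero-sum extensive-form games. Suppose that the reference is replaced by the current strategy at stages $1,8,27,\dotsc$ Then, for every penalty weight, the last iterate of Monte Carlo CFR$^+$ converges almost surely to the equilibrium set of the \emph{original} game (Theorem~\ref{thm:reset}). This scheme involves no averaging, no restart of the regrets, and no exact solution of a subproblem. If the reference is the average strategy, then CFR and CFR$^+$ both converge to a single equilibrium (Theorem~\ref{thm:average}; alternating updates here require Lipschitz gradients). To our knowledge, these are the first last-iterate convergence theorems for a Monte Carlo CFR method in general zero-sum extensive-form games.

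Third, for simultaneous updates in strongly stable games with persistent noise, we prove the almost sure rate $O(n^{-1/4}\sqrt{\log n})$, and we show that the exponent cannot be improved (Theorem~\ref{thm:rate}). Our results for games that are merely monotone are asymptotic and come without a rate.

The main difficulty is that each decision point sets its own step-size, namely the reciprocal of the norm of its positive regrets. These steps are random and are never square-summable. They need not vanish, and their ratios need not stay bounded. A single Lyapunov function therefore controls only the slowest decision points. Our argument selects the slowest decision point that is in error, freezes the much slower ones, and follows the energy of the others backward in time. The noise is controlled by the growth of the regret norm itself.

\subsection*{Related work}

The closest result is that of \citet{Meng25} described above; an earlier version of their paper treats regret matching$^+$ in strongly convex-concave games. To return to the original game, they let the minimum action probability vanish and move the reference to the exact equilibrium of each penalized game. We use the same quadratic penalty.

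With exact feedback, last-iterate convergence is also known for smoothed, predictive and scale-invariant modifications of regret matching$^+$ in matrix games \citep{Cai25,LH26}. \citet{Ana25} study regret matching in potential games and constrained optimization. They use the monotonicity of the regret norm, which also plays a central role below.

For methods with a prescribed step-size, convergence through regularization is well developed. See \citet{LOYZ23} for extensive-form games, and \citet{KNS13} and \citet{Abe23} for noisy feedback. Moving the reference is a form of the proximal point method \citep{Roc76}. \citet{Sav26} uses the running average as a reference for optimistic multiplicative weights and proves local convergence.

We take the notion of variational stability from \citet{MZ19}. We also use their two-part scheme of proof for dual averaging, which shows that play first returns to a stable point and is then trapped there by a Fenchel coupling \citep{MS16}. Their almost sure convergence theorem assumes a common, square-summable step-size, so it does not apply here. The view of regret matching as regularized learning on a cone is due to \citet{FKS21}. Freezing slow variables is a familiar device when the time scales are fixed in advance \citep{Bor97}.

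\subsection*{Notation}

We write $\norm{\cdot}$ for the Euclidean norm, $\norm{\cdot}_1$ for the $\ell^1$ norm, $z^+$ for the coordinatewise positive part of $z$, and $\mathbf 1$ for a vector of ones. Inequalities between vectors are coordinatewise. The letter $K$ denotes a finite random variable that may change from line to line. We will often use the following bound, valid in any norm $|\cdot|$ for nonzero $z,z'$:
\begin{equation}
\label{eq:normalize}
\left|\frac{z}{|z|}-\frac{z'}{|z'|}\right|\le \frac{2|z-z'|}{|z'|}.
\end{equation}

\section{Sequential games and variational stability}
\label{sec:games}

\subsection{Basic definitions and examples}

There are $N$ players. Player $i$ has a finite set $\cJ_i$ of \emph{decision points}, and we let $\cJ$ be the disjoint union of these sets. Each $j\in\cJ$ has a finite set $\cA_j$ of $A_j$ actions. A pair $ja$ with $a\in\cA_j$ is a \emph{sequence}, and $\cS$ is the set of all sequences. Every decision point $j$ has a \emph{parent} $\pa(j)$, which is either the empty sequence $\varnothing$ or a sequence of the same player. The parent relation has no cycles.

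A \emph{behavior profile} $\sigma=(\sigma_j)_{j\in\cJ}$ consists of a probability vector on each $\cA_j$. Its \emph{sequence form} $x=x(\sigma)\in\R^{\cS}$ is given by
\[
x_{ja}=x_{\pa(j)}\sigma_{ja},\qquad x_\varnothing=1.
\]
The set of sequence forms is the polytope
\[
\cX=\prod_i\cX_i=\Bigl\{x\ge0:\sum_a x_{ja}=x_{\pa(j)}\text{ for all }j\Bigr\};
\]
see \citet{vS96}. Player $i$ has a payoff $u_i(x)$ that is differentiable in $x_i$. We assume that the field $v=(v_i)_i$ of gradients $v_i=\nabla_{x_i}u_i$ is continuous on $\cX$. The set of Nash equilibria is denoted by $\cX^*$.

The game is \emph{monotone} if
\begin{equation}
\label{eq:mono}
\ip{v(x')-v(x)}{x'-x}\le0\qquad\text{for all }x,x'\in\cX,
\end{equation}
and \emph{strictly monotone} if the inequality is strict for $x\neq x'$.

\begin{example}[Zero-sum extensive-form games]
In a finite extensive-form game with perfect recall, the decision points are the information sets, and payoffs are affine in each $x_i$. With two players and $u_1=-u_2$, equality holds in \eqref{eq:mono}, so the game is monotone.
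\end{example}

\begin{example}[Penalized games]
\label{ex:penalized}
Fix a weight $\mu>0$ and a \emph{reference} $c\in\cX$. Subtracting $\frac\mu2\norm{x_i-c_i}^2$ from each $u_i$ replaces $v$ by
\begin{equation}
\label{eq:wc}
w_c(x)=v(x)-\mu(x-c).
\end{equation}
If the original game is monotone, the penalized game is strictly monotone.
\end{example}

\subsection{Counterfactual regrets}

For a behavior profile $\sigma$ and a vector $y\in\R^{\cS}$, the \emph{counterfactual values} $q_j$ and \emph{regrets} $r_j$ are defined from the leaves upward by
\begin{equation}
\label{eq:cf}
q_{ja}=y_{ja}+\sum_{j':\,\pa(j')=ja}\ip{\sigma_{j'}}{q_{j'}},
\qquad
r_j(\sigma,y)=q_j-\ip{\sigma_j}{q_j}\mathbf 1.
\end{equation}
Thus $r_j$ is linear in $y$, and $\ip{\sigma_j}{r_j(\sigma,y)}=0$. For $p\in\cX$, let $\cJ_p=\{j:p_{\pa(j)}>0\}$ be the set of decision points that their owners do not avoid under $p$.

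\begin{lemma}
\label{lem:decomp}
Let $p=x(\pi)$ and $x=x(\sigma)$. Then, for all $y\in\R^{\cS}$,
\begin{equation}
\label{eq:decomp}
\ip{y}{p-x}=\sum_{j\in\cJ_p}p_{\pa(j)}\ip{\pi_j}{r_j(\sigma,y)}.
\end{equation}
Moreover, the error $e=(\sigma_j-\pi_j)_{j\in\cJ_p}$ satisfies $C^{-1}\norm e\le\norm{x-p}\le C\norm e$ for a constant $C$ that does not depend on $\sigma$.
\end{lemma}

The identity \eqref{eq:decomp} is the usual regret decomposition of CFR \citep{ZJBP07,FKS19}. We include a proof in Appendix~\ref{app}.

\subsection{Variational stability}

\begin{definition}[\citealp{MZ19}]
Let $w\colon\cX\to\R^{\cS}$ be continuous. A point $p\in\cX$ is \emph{stable} for $w$ if $\ip{w(x)}{x-p}<0$ for all $x\neq p$ in a neighborhood of $p$ in $\cX$. It is \emph{globally stable} if this holds for all $x\in\cX\setminus\{p\}$.
\end{definition}

A globally stable point of $v$ is the game's unique Nash equilibrium, and every strictly monotone game has such a point \citep[Section~2.3]{MZ19}. In a monotone game, $\cX^*$ is nonempty and compact, and
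\begin{equation}
\label{eq:minty}
\begin{aligned}
p\in\cX^*
&\iff\ip{v(p)}{x-p}\le0\text{ for all }x\in\cX\\
&\iff\ip{v(x)}{x-p}\le0\text{ for all }x\in\cX;
\end{aligned}
\end{equation}
see \citet{FP03}.

For a monotone game, let $P(c)$ be the unique equilibrium of the penalized game of Example~\ref{ex:penalized}. It is globally stable for $w_c$. The map $P$ is the resolvent of the game's variational inequality. It is therefore nonexpansive, its fixed points form $\cX^*$, and
\begin{equation}
\label{eq:prox}
\dist(P(c),\cX^*)^2\le\dist(c,\cX^*)^2-\norm{P(c)-c}^2;
\end{equation}
see \citet[Proposition~1]{Roc76}.

\section{Learning via regret matching}
\label{sec:learning}

At stage $n=1,2,\dotsc$, each decision point $j$ holds a vector $R_{j,n}\in\R^{\cA_j}$ and plays
\[
\sigma_{j,n}=Z_{j,n}/\norm{Z_{j,n}}_1,\qquad\text{where }Z_{j,n}=R_{j,n}^+.
\]
If $Z_{j,n}=0$, it plays a fixed default strategy. We write $x_n=x(\sigma_n)$ for the current profile. Each player $i$ then receives a payoff vector $\hat y_{i,n}$, forms the regrets $r_{j,n}=r_j(\sigma_n,\hat y_n)$ for $j\in\cJ_i$, and applies one of the rules
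\begin{align}
R_{j,n+1}&=R_{j,n}+r_{j,n},\tag{RM}\label{RM}\\
R_{j,n+1}&=(R_{j,n}+r_{j,n})^+.\tag{RM$^+$}\label{RMp}
\end{align}
These are the updates of CFR and CFR$^+$, respectively. The initial vectors are arbitrary, except that $R_{j,1}\ge0$ for \eqref{RMp}. In particular, they may be zero.

\subsection{Feedback and uncertainty}

Let $\cF_{i,n}$ be the history just before the $n$-th update of player $i$. For $j\in\cJ_i$, we write $\E_n$ for conditional expectation given $\cF_{i,n}$; the player will be clear from the context. We make the following standing assumptions:
\begin{align}
&\text{\emph{Unbiasedness:}}&&\E_n[\hat y_{i,n}]=y_{i,n},\quad y_n=v(x_n)-\mu(x_n-c_n)+b_n.\tag{H1}\label{H1}\\
&\text{\emph{Boundedness:}}&&\norm{\hat y_n}\text{ is bounded by a deterministic constant.}\tag{H2}\label{H2}
\end{align}
Here $\mu\ge0$, and the reference $c_n\in\cX$ is known at the start of stage $n$. The case $\mu=0$ is the unmodified algorithm. For \emph{simultaneous} updates, $b_n=0$. For \emph{alternating} updates,
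\[
b_{i,n}=v_i(x_{1,n+1},\dotsc,x_{i-1,n+1},x_{i,n},\dotsc,x_{N,n})-v_i(x_n).
\]
By \eqref{H2}, there is a constant $B>0$ with $\norm{r_{j,n}}\le B$. By linearity,
\[
\bar r_{j,n}:=\E_n[r_{j,n}]=r_j(\sigma_n,y_n).
\]
The noise may depend on the past in any way, and it may be degenerate.

\begin{example}[Monte Carlo CFR]
\label{ex:MC}
Consider a finite extensive-form game with perfect recall. In \emph{external sampling}, player $i$ evaluates $v_i$ against sampled moves of chance and of the other players. In \emph{outcome sampling}, a single play is drawn, with player $i$ following an exploration strategy $s_i\in\cX_i$ whose coordinates are bounded below by a positive constant. If $ja$ is her last sequence on this play, she puts the realized payoff divided by $s_{ja}$ in coordinate $ja$, and zero elsewhere. Both estimates are bounded and unbiased, and \eqref{eq:cf} turns them into the sampled regrets of \citet{LWZB09}. The penalty involves only the player's own strategy. It may be added exactly, or estimated from one uniformly drawn sequence.
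\end{example}

\subsection{The regret norm}

The quantity
\[
\rho_{j,n}=\norm{Z_{j,n}}
\]
acts as the reciprocal of a step-size at $j$. We collect its properties in two propositions, both proved in Appendix~\ref{app}. The first holds along every sample path.

\begin{proposition}
\label{prop:norm}
Under either rule,
\begin{equation}
\label{eq:norm}
\norm{Z_{j,n+1}-Z_{j,n}}^2\le\rho_{j,n+1}^2-\rho_{j,n}^2\le B^2.
\end{equation}
Moreover, $x_{n+1}-x_n\to0$ and $\sum_{k\le n}\norm{x_{k+1}-x_k}^2=O(\log n)$.
\end{proposition}

In particular, $\rho_{j,n}$ is nondecreasing and $O(\sqrt n)$, and $b_n\to0$ by uniform continuity of $v$. We call $j$ \emph{idle} on a sample path if $\rho_{j,n}=0$ for all $n$.

To describe the noise, let
\[
\Delta_{j,n}=\E_n[Z_{j,n+1}-Z_{j,n}],
\qquad
M_{j,n}=\sum_{k<n}(Z_{j,k+1}-Z_{j,k}-\Delta_{j,k}).
\]
Both rules give $Z_{j,n+1}=(R_{j,n}+r_{j,n})^+$. Hence, almost surely,
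\begin{equation}
\label{eq:drift}
\Delta_{ja,n}\ge\bar r_{ja,n}\ \text{ if }R_{ja,n}\ge0,
\qquad
\Delta_{j,n}\ge0\ \text{ if }Z_{j,n}=0.
\end{equation}

\begin{proposition}
\label{prop:noise}
With probability $1$, the following hold.
\begin{enumerate}
\item[a)] There is $K$ such that $\sum_{k\le n}\ip{y_k}{z-x_k}\le Kn^{2/3}$ for all $n$ and all $z\in\cX$.
\item[b)] There is $K$ such that $\sum_{k<n}\E_k\norm{Z_{j,k+1}-Z_{j,k}}^2\le2\rho_{j,n}^2+K$ for all $j,n$.
\item[c)] If $\sup_n\rho_{j,n}<\infty$, then $M_{j,n}$ converges.
\item[d)] For every $\lambda>0$, there is $K$ such that, for all $j$ and all $m\le n$,
\[
\norm{M_{j,n}-M_{j,m}}\le\lambda(n-m)+K\log(2+\rho_{j,m}).
\]
\end{enumerate}
\end{proposition}

The logarithm in part d) involves the regret norm in place of the stage number. This matters because $\rho_{j,n}$ may grow arbitrarily slowly.

Let $\Omega_0$ be an event of probability $1$ on which Proposition~\ref{prop:noise} and all the almost sure relations above hold. This event does not refer to any target point, so we will be free to choose the target after fixing a sample path.

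\section{Convergence analysis}
\label{sec:analysis}

We first introduce an energy for a single decision point. We then prove a lemma that compares decision points with different regret norms, and deduce convergence to stable points.

\subsection{The Fenchel coupling}

For a probability vector $\pi$ on $A$ actions and $Z\in\R^A_+$, set
\[
F(\pi,Z)=\norm\pi\norm Z-\ip\pi Z.
\]
This is the Fenchel coupling $h(\pi)+h^*(Z)-\ip\pi Z$ associated with the convex indicator function $h$ of the ball of radius $\norm\pi$. Although $h$ is not strongly convex, $F$ measures the distance to $\pi$ on the scale of the regret norm.

\begin{proposition}
\label{prop:coupling}
If $Z\neq0$ and $\sigma=Z/\norm Z_1$, then
\begin{equation}
\label{eq:coupling}
\frac{\norm Z\,\norm{\sigma-\pi}^2}{8A^{3/2}}\le F(\pi,Z)\le2\sqrt A\,\norm Z\,\norm{\sigma-\pi}^2.
\end{equation}
If $Z=0$, the same bounds hold for every $\sigma$.
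\end{proposition}

\begin{proof}
Let $Z\ne0$, $u=\sigma/\norm\sigma$ and $u'=\pi/\norm\pi$. Then $F(\pi,Z)=\frac12\norm\pi\norm Z\norm{u-u'}^2$. The Euclidean case of \eqref{eq:normalize} gives $\norm{u-u'}\le2\norm{\sigma-\pi}/\norm\pi$. The $\ell^1$ case gives $\norm{\sigma-\pi}\le2\sqrt A\norm{u-u'}$, because $\norm{u'}_1\ge1$. It remains to use $\norm\pi\ge A^{-1/2}$. If $Z=0$, all terms vanish.
\end{proof}

\subsection{Separating the time scales}

The next lemma is the core of the paper. Under condition (A), it says that play cannot leave a stable point at late stages. Under condition (B), it says that \eqref{RMp} reaches a stable point in any window that is much longer than $\sqrt n$.

\begin{lemma}
\label{lem:key}
Fix a sample path in $\Omega_0$. Let $w\colon\cX\to\R^{\cS}$ be continuous, let $p\in\cX$, and let $U\subseteq\cX$ be compact, with $\ip{w(x)}{x-p}<0$ for all $x\in U\setminus\{p\}$. Let $m_k\le n_k$ be stages with $m_k\to\infty$, such that $x_n\in U$ for $m_k\le n\le n_k$ and
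\[
\max_{m_k\le n\le n_k}\norm{y_n-w(x_n)}\to0.
\]
Assume one of the following:
\begin{enumerate}
\item[(A)] $x_{m_k}\to p$, and every $x\in U$ is positive on the support of $p$;
\item[(B)] the rule is \eqref{RMp}, and $(n_k-m_k)/\sqrt{n_k}\to\infty$.
\end{enumerate}
Then $x_{n_k}\to p$.
\end{lemma}

\begin{proof}
Write $p=x(\pi)$. Throughout the proof, $j$ ranges over $\cJ_p$. Put
\[
\omega_j=p_{\pa(j)}>0,\qquad e_{j,n}=\sigma_{j,n}-\pi_j,\qquad g(x)=\ip{w(x)}{p-x}.
\]
By Lemma~\ref{lem:decomp} and the orthogonality of $\sigma_{j,n}$ and $\bar r_{j,n}$, we have
\begin{equation}
\label{eq:k1}
\sum_j\omega_j\ip{\pi_j}{\bar r_{j,n}}=g(x_n)+o(1),
\qquad
|\ip{\pi_j}{\bar r_{j,n}}|\le B\norm{e_{j,n}},
\end{equation}
uniformly for $m_k\le n\le n_k$ as $k\to\infty$. For large $k$ and the same $n$, we also have
\begin{equation}
\label{eq:k2}
\ip{\pi_j}{\Delta_{j,n}}\ge\ip{\pi_j}{\bar r_{j,n}}.
\end{equation}
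For \eqref{RMp}, this follows at once from \eqref{eq:drift}. Under (A), suppose first that $j$ is not idle. Then $Z_{j,n}\neq0$ for large $n$, and $x_n\in U$ forces $R_{ja,n}>0$ for every $a\in\supp\pi_j$, so \eqref{eq:drift} applies. If $j$ is idle, then $\sigma_{j,n}$ is constant, and it equals $\pi_j$ because $x_{m_k}\to p$. The right side of \eqref{eq:k2} is then zero, and the left side is nonnegative by \eqref{eq:drift}.

\smallskip
\emph{Step 1: Choosing a scale.}
Suppose that the conclusion fails. Passing to a subsequence, we may assume that $n_k$ increases, that $x_{n_k}$ converges to a point of $U\setminus\{p\}$, that each $e_{j,n_k}$ converges, and that the ordering of the numbers $\rho_{j,n_k}$ does not depend on $k$. By Lemma~\ref{lem:decomp}, some error has a nonzero limit. Among the decision points with a nonzero limiting error, let $j^*$ have the largest regret norm, and put $L_k=\rho_{j^*,n_k}$.

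The point $j^*$ is not idle. Otherwise, every $j$ with a nonzero limiting error would be idle. For such $j$, Proposition~\ref{prop:noise}c) gives $\Delta_{j,n}=M_{j,n}-M_{j,n+1}\to0$. Then \eqref{eq:k1} and \eqref{eq:k2} would give $\limsup_k g(x_{n_k})\le0$, which is impossible.

Thus $L_k$ is nondecreasing and eventually bounded away from zero. After a further extraction, every ratio $\rho_{j,n_k}/L_k$ converges in $[0,\infty]$. Let $S$ be the set of $j$ for which this limit is finite, and define
\[
E_n=\sum_{j\in S}\omega_jF(\pi_j,Z_{j,n}).
\]
We have $j^*\in S$, and the regret norms are nondecreasing. So Proposition~\ref{prop:coupling} and Lemma~\ref{lem:decomp} give constants $\alpha,\beta>0$ such that, for large $k$,
\begin{equation}
\label{eq:k3}
E_{n_k}\ge\alpha L_k,
\qquad
E_n\le\beta L_k\norm{x_n-p}^2\quad\text{for all }n\le n_k.
\end{equation}
Let $\gamma>0$ be the minimum of $g$ on the compact set $\{x\in U:\norm{x-p}^2\ge\alpha/(2\beta)\}$. Let $D$ be the diameter of $\cX$, and fix $T>\beta D^2/\gamma$. We will work on the window
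\[
I_k=[\ell_k,n_k],\qquad\ell_k=\max\{m_k,\;n_k-\lceil TL_k\rceil\},
\]
whose length is $O(L_k)$.

\smallskip
\emph{Step 2: Slower decision points are frozen.}
If $j\notin S$, then $e_{j,n_k}\to0$ by the choice of $j^*$. For $n\in I_k$, \eqref{eq:norm} gives
\[
\norm{Z_{j,n}-Z_{j,n_k}}\le B\lceil TL_k\rceil=o(\rho_{j,n_k}).
\]
By \eqref{eq:normalize}, $e_{j,n}\to0$ uniformly on $I_k$. Hence \eqref{eq:k1} and \eqref{eq:k2} yield
\begin{equation}
\label{eq:k4}
\sum_{j\in S}\omega_j\ip{\pi_j}{\Delta_{j,n}}\ge g(x_n)-o(1)\qquad\text{uniformly for }n\in I_k.
\end{equation}

\smallskip
\emph{Step 3: Norm growth and noise are negligible.}
We claim that, for $j\in S$ and uniformly for $n\in I_k$,
\begin{equation}
\label{eq:k5}
\rho_{j,n_k}-\rho_{j,n}=o(L_k),
\qquad
\norm{M_{j,n_k}-M_{j,n}}=o(L_k).
\end{equation}
If $L_k$ is bounded, then so is $\rho_{j,n}$. In this case $\rho_{j,n}$ and $M_{j,n}$ both converge, and the claim follows because $\ell_k\to\infty$.

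If $L_k\to\infty$, then \eqref{eq:norm} gives $\rho_{j,n_k}-\rho_{j,n}\le B\sqrt{n_k-n}=O(\sqrt{L_k})$. For each $\lambda>0$, Proposition~\ref{prop:noise}d) bounds the martingale increment by $\lambda\lceil TL_k\rceil+O(\log L_k)$, since $\rho_{j,n}=O(L_k)$. As $\lambda$ is arbitrary, \eqref{eq:k5} follows.

\smallskip
\emph{Step 4: Following the energy backward.}
By the definitions of $F$ and $M$,
\begin{align*}
E_{n_k}-E_n
={}&\sum_{j\in S}\omega_j\Bigl[\norm{\pi_j}(\rho_{j,n_k}-\rho_{j,n})-\ip{\pi_j}{M_{j,n_k}-M_{j,n}}\Bigr]\\
&-\sum_{s=n}^{n_k-1}\sum_{j\in S}\omega_j\ip{\pi_j}{\Delta_{j,s}}.
\end{align*}
Combining this with \eqref{eq:k4} and \eqref{eq:k5}, we obtain
\begin{equation}
\label{eq:k6}
E_n\ge E_{n_k}+\sum_{s=n}^{n_k-1}g(x_s)-o(L_k)\qquad\text{uniformly for }n\in I_k.
\end{equation}
Since $g\ge0$ on $U$, we have $E_n\ge\alpha L_k/2$ throughout $I_k$ for large $k$. By \eqref{eq:k3}, it follows that $\norm{x_n-p}^2\ge\alpha/(2\beta)$, and therefore $g(x_n)\ge\gamma$, throughout $I_k$.

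We next observe that $\ell_k>m_k$ for large $k$. Under (A), this holds because $x_{m_k}\to p$, so $m_k$ cannot belong to $I_k$. Under (B), it holds because $L_k=O(\sqrt{n_k})$. Thus $n_k-\ell_k\ge TL_k$. Taking $n=\ell_k$ in \eqref{eq:k6} now gives
\[
\beta D^2L_k\ge E_{\ell_k}\ge\gamma TL_k-o(L_k),
\]
contrary to the choice of $T$.
\end{proof}

\subsection{Local and global convergence}

\begin{theorem}
\label{thm:stable}
Run \eqref{RM} or \eqref{RMp} under \eqref{H1}--\eqref{H2}. On every sample path in $\Omega_0$, the following hold for every continuous field $w$ such that $y_n-w(x_n)\to0$.
\begin{enumerate}
\item[a)] If $p$ is stable for $w$ and is an accumulation point of $x_n$, then $x_n\to p$.
\item[b)] If $p$ is globally stable for $w$, then $x_n\to p$.
\end{enumerate}
\end{theorem}

Since $b_n\to0$, the choices $w=v$ and $w=w_c$ give the following consequences.

\begin{corollary}
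\label{cor:strict}
Suppose that the game has a globally stable equilibrium $p$, as every strictly monotone game does. Then the unmodified rules \textup($\mu=0$\textup) satisfy $x_n\to p$ almost surely.
\end{corollary}

\begin{corollary}
If the game is monotone, $\mu>0$ and $c_n\equiv c$, then $x_n\to P(c)$ almost surely under either rule.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
For a), suppose that $x_n$ does not converge to $p$. Choose $0<\eps<\limsup_n\norm{x_n-p}$ so small that, on $U=\{x\in\cX:\norm{x-p}\le2\eps\}$, the stability inequality holds and every point is positive on the support of $p$.

Take $m_k\to\infty$ with $x_{m_k}\to p$, and let $n_k$ be the first stage after $m_k$ at which $\norm{x_n-p}\ge\eps$. Since $x_{n+1}-x_n\to0$, we have $x_n\in U$ for $m_k\le n\le n_k$ when $k$ is large. Case (A) of Lemma~\ref{lem:key} gives $x_{n_k}\to p$, a contradiction.

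For b), Proposition~\ref{prop:noise}a) gives $\sum_{k\le n}\ip{w(x_k)}{p-x_k}\le o(n)$. The summands are nonnegative, so they tend to zero along a subsequence. By global stability and compactness, $p$ is an accumulation point of $x_n$, and a) applies.
\end{proof}

\begin{remark}
\label{rem:bounded}
Boundedness in \eqref{H2} cannot be replaced by uniformly sub-Gaussian tails. Let one player have two actions with payoffs $(1,0)$, and run \eqref{RMp} from $R_1=(1,0)$. Whenever $R_n=(z,0)$, perturb the second payoff by a noise $\xi$ that takes each of the values $\pm(z+1)$ with probability $\frac12e^{-(z+1)^2}$, and is zero otherwise. In all other states, use exact feedback. Then $\E_n[\xi]=0$ and $\E_n[e^{\xi^2}]\le2$.

The state $(z,0)$ persists until the positive value of $\xi$ occurs, which happens almost surely and leads to $(z,z)$. The second coordinate then falls by at least $1/2$ per stage until it reaches zero. Thus $x_n=(\frac12,\frac12)$ infinitely often, although $(1,0)$ is globally stable.
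\end{remark}

\section{Learning in zero-sum and monotone games}
\label{sec:monotone}

We now assume only that the game is monotone. We fix an arbitrary weight $\mu>0$ and consider two ways of moving the reference.

\subsection{Resetting the reference}

Choose stages $1=t_1<t_2<\dotsb$ and set
\begin{equation}
\label{eq:reset}
c_n=x_{t_k}\qquad\text{for }t_k\le n<t_{k+1}.
\end{equation}
The regret vectors are not altered when the reference changes.

\begin{theorem}
\label{thm:reset}
Suppose that the game is monotone and that $(t_{k+1}-t_k)/\sqrt{t_k}\to\infty$. Run \eqref{RMp} under \eqref{H1}--\eqref{H2}, with any $\mu>0$ and the reference \eqref{eq:reset}. Then $\dist(x_n,\cX^*)\to0$ almost surely.
\end{theorem}

\begin{corollary}
In every finite two-player zero-sum extensive-form game with perfect recall, the last iterate of penalized Monte Carlo CFR$^+$ with $t_k=k^3$ converges almost surely to the set of Nash equilibria. This holds for every $\mu>0$, for both sampling schemes of Example~\ref{ex:MC}, and for simultaneous or alternating updates.
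\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:reset}]
Fix a sample path in $\Omega_0$. We first record a tracking property. If $m_k\le n_k$ satisfy
\begin{equation}
\label{eq:track-hyp}
m_k\to\infty,\qquad\frac{n_k-m_k}{\sqrt{n_k}}\to\infty,\qquad\max_{m_k\le n\le n_k}\norm{c_n-c_{m_k}}\to0,
\end{equation}
then
\begin{equation}
\label{eq:track}
x_{n_k}-P(c_{m_k})\to0.
\end{equation}
Indeed, every subsequence has a further subsequence along which $c_{m_k}$ converges to some $c$. Along it, case (B) of Lemma~\ref{lem:key} applies with $w=w_c$, $p=P(c)$ and $U=\cX$. Continuity of $P$ then gives \eqref{eq:track}.

Put $z_k=x_{t_k}$. The assumption on the schedule implies $(t_{k+1}-t_k)/\sqrt{t_{k+1}}\to\infty$, as one sees by separating the cases $t_{k+1}\le2t_k$ and $t_{k+1}>2t_k$. Apply \eqref{eq:track} with $m_k=t_k$ and $n_k=t_{k+1}-1$. Since $x_{n+1}-x_n\to0$, we obtain
\begin{equation}
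\label{eq:inexact}
z_{k+1}-P(z_k)\to0.
\end{equation}

Let $\delta=\limsup_k\dist(z_k,\cX^*)$. Choose a subsequence along which $\dist(z_{k+1},\cX^*)\to\delta$ and $z_k$ converges to some $z$. By \eqref{eq:inexact} and \eqref{eq:prox},
\[
\delta^2=\dist(P(z),\cX^*)^2\le\delta^2-\norm{P(z)-z}^2.
\]
Hence $P(z)=z\in\cX^*$ and $\delta=0$. Using \eqref{eq:prox} and \eqref{eq:inexact} once more, we get $z_{k+1}-z_k\to0$.

It remains to control the stages between resets. Let $n_k\in[t_k,t_{k+1})$ maximize $\dist(x_n,\cX^*)$ over that interval, and put $m_k=t_{k-1}$. The reference takes only the values $z_{k-1}$ and $z_k$ on $[m_k,n_k]$. Also,
\[
\frac{n_k-m_k}{\sqrt{n_k}}\ge\frac{t_k-t_{k-1}}{\sqrt{t_k}}\to\infty.
\]
So \eqref{eq:track-hyp} holds, and $x_{n_k}-P(z_{k-1})\to0$. Since $\dist(P(z_{k-1}),\cX^*)\to0$, the proof is complete.
\end{proof}

\subsection{Convergence to a single equilibrium}

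Under \eqref{RM}, an action may accumulate a large negative regret, and case (B) of Lemma~\ref{lem:key} is unavailable. The reference
\begin{equation}
\label{eq:avg}
c_n=\frac1n\sum_{k=1}^nx_k
\end{equation}
avoids this problem. It also selects one equilibrium when there are many.

\begin{theorem}
\label{thm:average}
Suppose that the game is monotone. Run \eqref{RM} or \eqref{RMp} under \eqref{H1}--\eqref{H2}, with any $\mu>0$ and the reference \eqref{eq:avg}. If updates alternate, assume also that $v$ is Lipschitz. Then, almost surely, $x_n$ and $c_n$ converge to the same Nash equilibrium.
\end{theorem}

\begin{proof}
Fix a sample path in $\Omega_0$. Proposition~\ref{prop:norm} and the Cauchy--Schwarz inequality give $\sum_{k\le n}\norm{b_k}=O(\sqrt{n\log n})$. Hence, by Proposition~\ref{prop:noise}a),
\begin{equation}
\label{eq:a1}
\sum_{k\le n}\ip{v(x_k)}{z-x_k}+\mu\sum_{k\le n}\ip{x_k-c_k}{x_k-z}\le Kn^{2/3}
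\qquad\text{for all }z\in\cX.
\end{equation}

Fix any $p\in\cX^*$, and put
\[
Q_n=\sum_{k\le n}\norm{x_k-c_k}^2,\qquad D_n=\norm{c_n-p}^2,\qquad\bar D_n=\frac1n\sum_{k\le n}D_k.
\]
For $z=p$, the first sum in \eqref{eq:a1} is nonnegative by \eqref{eq:minty}. For the second, we use the identity
\[
2\ip{x_k-c_k}{x_k-p}=\norm{x_k-c_k}^2+\norm{x_k-p}^2-D_k
\]
and Jensen's inequality $\sum_{k\le n}\norm{x_k-p}^2\ge nD_n$. This gives $Q_n/n+D_n-\bar D_n\le Kn^{-1/3}$. Since $D_n-\bar D_n=(n-1)(\bar D_n-\bar D_{n-1})$, we obtain
\[
\bar D_n-\bar D_{n-1}+\frac{Q_n}{n^2}\le Kn^{-4/3}\qquad(n\ge2).
\]
Consequently, $\bar D_n$ converges and $\sum_nQ_n/n^2<\infty$. As $Q_n$ is nondecreasing,
\[
\frac{Q_n}{n}\le\sum_{k\ge n}\frac{Q_k}{k^2}\to0.
\]
Moreover, $D_{n+1}-D_n=O(1/n)$. Hardy's Tauberian theorem states that a sequence with increments $O(1/n)$ converges if its Ces\`aro means do \citep[Theorem~63]{Har49}. Thus $\norm{c_n-p}$ converges for every $p\in\cX^*$.

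For arbitrary $z\in\cX$, monotonicity, \eqref{eq:a1} and the Cauchy--Schwarz inequality give
\[
\ip{v(z)}{z-c_n}\le\frac1n\sum_{k\le n}\ip{v(x_k)}{z-x_k}\le Kn^{-1/3}+K\sqrt{Q_n/n}\to0.
\]
By \eqref{eq:minty}, every accumulation point of $c_n$ lies in $\cX^*$. Let $p$ be one of them. Since $\norm{c_n-p}$ converges, $c_n\to p$.

Finally, $y_n-w_p(x_n)\to0$, and $P(p)=p$ is globally stable for $w_p$. Theorem~\ref{thm:stable}b) gives $x_n\to p$.
\end{proof}

\section{Speed of convergence}
\label{sec:rates}

We return to the unmodified rules, with simultaneous updates and $\mu=0$. We assume that $p=x(\pi)$ is \emph{strongly stable}, meaning that for some $\kappa>0$,
\begin{equation}
\label{eq:strong}
\ip{v(x)}{x-p}\le-\kappa\norm{x-p}^2\qquad\text{for all }x\in\cX.
\end{equation}
This includes penalized monotone games with a fixed reference, after absorbing the penalty into $v$.

The regret norms serve as the algorithm's clocks, so a rate requires some information on their growth. Let $\Omega_1$ be the event that every $j\in\cJ_p$ satisfies at least one of
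\begin{equation}
\label{eq:persist}
\liminf_n\frac{\rho_{j,n}^2}{n}>0,
\qquad\qquad
\sigma_{j,n}=\pi_j\text{ for all large }n.
\end{equation}
Remark~\ref{rem:persist} gives sufficient conditions in terms of the feedback.

\begin{theorem}
\label{thm:rate}
Run \eqref{RM} or \eqref{RMp} as above, and assume \eqref{eq:strong}.
\begin{enumerate}
\item[a)] Almost surely on $\Omega_1$, we have $\norm{x_n-p}=O(n^{-1/4}\sqrt{\log n})$.
\item[b)] Suppose that $v$ is Lipschitz and all coordinates of $p$ are positive. Almost surely on the event that every $j$ satisfies the first condition in \eqref{eq:persist},
\[
\liminf_n\frac1{\sqrt n}\sum_{k\le n}\norm{x_k-p}^2>0.
\]
In particular, $\limsup_n n^{1/4}\norm{x_n-p}>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\omega_j=p_{\pa(j)}$ and $\eps_n=\norm{x_n-p}^2$. By Corollary~\ref{cor:strict}, $\eps_n\to0$. Define
\[
\psi_{j,n}=\ip{\pi_j}{r_{j,n}-\bar r_{j,n}}=\ip{\pi_j-\sigma_{j,n}}{r_{j,n}-\bar r_{j,n}},
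\qquad
\psi_n=\sum_{j\in\cJ_p}\omega_j\psi_{j,n}.
\]
Each $\psi_{j,n}$ is a bounded martingale difference, with conditional variance at most a constant times $\eps_n$ by Lemma~\ref{lem:decomp}. Applying Lemma~\ref{lem:martingale} to each $j$, we find that almost surely
\begin{equation}
\label{eq:r1}
\Bigl|\sum_{s=m}^{n-1}\psi_s\Bigr|\le\frac\kappa2\sum_{s=m}^{n-1}\eps_s+K\log(n+1)\qquad\text{for all }m\le n.
\end{equation}

Fix a sample path in $\Omega_0\cap\Omega_1$ on which \eqref{eq:r1} holds. Let $S$ be the set of $j\in\cJ_p$ that satisfy the first condition in \eqref{eq:persist}, and let $E_n=\sum_{j\in S}\omega_jF(\pi_j,Z_{j,n})$. For all $n$ beyond some $n_0$, the other points of $\cJ_p$ have $\sigma_{j,n}=\pi_j$, and hence $\ip{\pi_j}{r_{j,n}}=0$. Increasing $n_0$ if needed, Proposition~\ref{prop:coupling} and Lemma~\ref{lem:decomp} give a path-dependent constant $C$ with
\begin{equation}
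\label{eq:r2}
C^{-1}\sqrt n\,\eps_n\le E_n\le C\sqrt n\,\eps_n\qquad(n\ge n_0).
\end{equation}

For $j\in S$ and large $n$, we have $R_{ja,n}>0$ on $\supp\pi_j$, so $\ip{\pi_j}{Z_{j,n+1}-Z_{j,n}}\ge\ip{\pi_j}{r_{j,n}}$. Therefore, by \eqref{eq:decomp},
\begin{equation}
\label{eq:r3}
E_{n+1}-E_n\le\sum_{j\in S}\omega_j\norm{\pi_j}(\rho_{j,n+1}-\rho_{j,n})-\ip{v(x_n)}{p-x_n}-\psi_n.
\end{equation}
By \eqref{eq:norm}, $\rho_{j,n+1}-\rho_{j,n}\le B^2/(2\rho_{j,n})=O(n^{-1/2})$. After increasing $C$ and $n_0$, we deduce from \eqref{eq:strong} and \eqref{eq:r1} that
\[
E_n\le E_m+\sum_{s=m}^{n-1}\Bigl(\frac C{\sqrt s}-\frac\kappa2\eps_s\Bigr)+K\log(n+1)\qquad(n_0\le m\le n).
\]
Given $n$, let $m$ be the last stage in $[n_0,n]$ with $\kappa\eps_m\le2C/\sqrt m$, or $m=n_0$ if there is none. The sum is then at most $C$, and \eqref{eq:r2} gives $E_m\le\max\{E_{n_0},2C^2/\kappa\}$. Hence $E_n=O(\log n)$, and a) follows from \eqref{eq:r2}.

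For b), we have $S=\cJ$, and every coordinate of $Z_{j,n}$ tends to infinity. So $Z_{j,n+1}-Z_{j,n}=r_{j,n}$ for large $n$, and \eqref{eq:r3} holds with equality. The equilibrium $p$ lies in the relative interior of $\cX$, so $\ip{v(p)}{x-p}=0$ for all $x\in\cX$. If $\Lambda$ is a Lipschitz constant of $v$, it follows that $\ip{v(x_n)}{p-x_n}\le\Lambda\eps_n$. Summing \eqref{eq:r3}, and using \eqref{eq:r1} and $E_n=O(\log n)$, we get
\[
\sum_j\omega_j\norm{\pi_j}\rho_{j,n}\le\Bigl(\Lambda+\frac\kappa2\Bigr)\sum_{s<n}\eps_s+O(\log n).
\]
The left side is at least a positive constant times $\sqrt n$ for large $n$, which proves b).
\end{proof}

\begin{remark}
\label{rem:persist}
An idle point $j\in\cJ_p$ satisfies the second condition in \eqref{eq:persist}, since its strategy is constant and $x_n\to p$. For a point $j\in\cJ_p$ that is not idle, there are two simple criteria.

Suppose that the noise persists, in the sense that $\liminf_n\E_n[r_{ja,n}^2]>0$ for some $a\in\supp\pi_j$. Eventually $Z_{ja,n}\ge\eta$ for some $\eta\in(0,B]$, and then $|Z_{ja,n+1}-Z_{ja,n}|\ge(\eta/B)|r_{ja,n}|$. Proposition~\ref{prop:noise}b) now gives the first condition in \eqref{eq:persist}.

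Suppose instead that the rule is \eqref{RM}, that $\pi_j$ is a pure action $a$, and that $\limsup_n\bar r_{ja',n}<0$ for every $a'\neq a$. Then $R_{ja',n}\to-\infty$ by the martingale law of large numbers, and the second condition holds.
\end{remark}

\section{Discussion}
\label{sec:discussion}

Under bounded noise, regret matching slows down enough to converge in stable games without a prescribed step-size. Its effective steps are never smaller than order $n^{-1/2}$, and this determines the condition on the schedule in Theorem~\ref{thm:reset}. We do not know whether shorter intervals between resets suffice, whether that scheme always converges to a single equilibrium, or whether it also works with \eqref{RM}.

The main quantitative question is the rate in unpenalized zero-sum games. Lemma~\ref{lem:key} uses compactness and gives no estimate, while Theorem~\ref{thm:rate} concerns a fixed strongly stable game. Our results thus establish the convergence of penalized Monte Carlo CFR, but they do not compare its speed with that of the usual average strategy. They also concern self-play: once a penalty is added, the regret bound against arbitrary opponents applies to the penalized payoffs.

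Finally, our proofs use the orthogonality of the current regret to the stored vector $Z_{j,n}$, and the resulting monotonicity of its norm. Predictive and discounted versions of CFR lose one or both of these properties. Extending the analysis to them under sampling would need a further argument.

\appendix

\section{Auxiliary results}
\label{app}

We begin with the regret decomposition.

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
Let $V_j=\ip{\sigma_j}{q_j}$. By \eqref{eq:cf}, $y_{ja}=q_{ja}-\sum_{j':\pa(j')=ja}V_{j'}$. Hence
\begin{align*}
\ip yp
&=\sum_jp_{\pa(j)}\ip{\pi_j}{q_j}-\sum_{j:\,\pa(j)\neq\varnothing}p_{\pa(j)}V_j\\
&=\sum_jp_{\pa(j)}\ip{\pi_j}{r_j(\sigma,y)}+\sum_{j:\,\pa(j)=\varnothing}V_j.
\end{align*}
Taking $\pi=\sigma$ shows that the last sum equals $\ip yx$. This proves \eqref{eq:decomp}.

We have $\ip{\pi_j}{r_j}=\ip{\pi_j-\sigma_j}{r_j}$, and $\norm{r_j(\sigma,y)}\le C\norm y$ uniformly in $\sigma$. Taking $y=p-x$ in \eqref{eq:decomp} therefore gives $\norm{x-p}\le C\norm e$, with a new constant $C$. The reverse bound follows from the identity
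\[
p_{\pa(j)}(\sigma_{ja}-\pi_{ja})=(p_{\pa(j)}-x_{\pa(j)})\sigma_{ja}+x_{ja}-p_{ja}.\qedhere
\]
\end{proof}

We turn next to the pathwise properties of the regret norm.

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
We drop the index $j$. Under both rules, $Z_{n+1}=(R_n+r_n)^+$ and $\ip{Z_n}{r_n}=0$. Thus
\[
\ip{Z_n}{Z_{n+1}}\ge\ip{Z_n}{R_n+r_n}=\rho_n^2.
\]
Expanding $\norm{Z_{n+1}-Z_n}^2$ gives the first inequality in \eqref{eq:norm}. Since $0\le Z_{n+1}\le(Z_n+r_n)^+$, we also have $\rho_{n+1}^2\le\norm{Z_n+r_n}^2=\rho_n^2+\norm{r_n}^2$, which gives the second.

If $j$ is idle, its strategy never changes. Otherwise, let $n_0$ be the first stage with $\rho_{n_0}>0$. For $n\ge n_0$, \eqref{eq:normalize} and \eqref{eq:norm} give
\[
\norm{\sigma_{n+1}-\sigma_n}^2\le4A_j\,\frac{\rho_{n+1}^2-\rho_n^2}{\rho_{n+1}^2}\le4A_j\log\frac{\rho_{n+1}^2}{\rho_n^2}.
\]
The middle term tends to zero whether the limit of $\rho_n$ is finite or infinite. The last term telescopes to $O(\log n)$. The claims about $x_n$ follow because the map $\sigma\mapsto x(\sigma)$ is Lipschitz.
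\end{proof}

Our noise estimates rest on the following consequence of the exponential supermartingale method \citep{Fre75}.

\begin{lemma}
\label{lem:martingale}
Let $M_n$ be a real martingale with $M_1=0$ and increments bounded by $b$. Let $V_n=\sum_{k<n}\E_k[(M_{k+1}-M_k)^2]$. For every $\lambda\in(0,1/b]$, there is an almost surely finite $K$ such that
\[
|M_n-M_m|\le\lambda(V_n-V_m)+K\log(2+V_m)\qquad\text{for all }m\le n.
\]
\end{lemma}

\begin{proof}
For each integer $l\ge0$, let $\tau_l=\inf\{n:V_n\ge l\}$. Since $e^u\le1+u+u^2$ for $|u|\le1$, on $\{\tau_l<\infty\}$ each of the two processes
\[
\exp\bigl(\pm\lambda(M_n-M_{\tau_l})-\lambda^2(V_n-V_{\tau_l})\bigr),\qquad n\ge\tau_l,
\]
is a nonnegative supermartingale starting at $1$. By the maximal inequality, its supremum is almost surely finite, and exceeds $(l+2)^2$ with probability at most $(l+2)^{-2}$. The Borel--Cantelli lemma then gives a finite $K$ with
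\[
|M_n-M_{\tau_l}|\le\lambda(V_n-V_{\tau_l})+K\log(l+2)\qquad\text{for all $l$ and all }n\ge\tau_l.
\]
Given $m\le n$, take $l=\lfloor V_m\rfloor$. Then $\tau_l\le m$ and $V_m-V_{\tau_l}<1$. Apply the last bound at $m$ and at $n$, and add.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noise}]
For a), both rules satisfy $\sum_{k\le n}r_{j,k}\le Z_{j,n+1}-R_{j,1}$, and the right side is $O(\sqrt n)$. The Azuma--Hoeffding inequality and the Borel--Cantelli lemma give $\sum_{k\le n}(r_{j,k}-\bar r_{j,k})=O(n^{2/3})$ almost surely. Hence $\sum_{k\le n}\bar r_{j,k}\le Kn^{2/3}\mathbf 1$ for all $j,n$. Applying \eqref{eq:decomp} with $p=z$ proves a), with a constant independent of $z$.

For b), fix $j$, and put $s_k=\norm{Z_{j,k+1}-Z_{j,k}}^2\in[0,B^2]$ and $W_n=\sum_{k<n}\E_k[s_k]$. The martingale $W_n-\sum_{k<n}s_k$ has increments bounded by $B^2$, and its predictable quadratic variation is at most $B^2W_n$. Lemma~\ref{lem:martingale} with $m=1$ and $\lambda=1/(2B^2)$ gives $W_n\le2\sum_{k<n}s_k+K$. By \eqref{eq:norm}, $\sum_{k<n}s_k\le\rho_{j,n}^2$.

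Each coordinate of $M_{j,n}$ has increments bounded by $2B$. Its predictable quadratic variation $V_n$ satisfies $V_n\le W_n$ and $V_n-V_m\le B^2(n-m)$. A square-integrable martingale converges almost surely on $\{V_\infty<\infty\}$ \citep[Theorem~2.15]{HH80}, so b) implies c). Finally, b) gives $\log(2+V_m)\le K\log(2+\rho_{j,m})$. Part d) follows by applying Lemma~\ref{lem:martingale} to each coordinate, along a sequence of values of $\lambda$ tending to zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abe et~al.(2023)]{Abe23}
Abe, K., Ariu, K., Sakamoto, M., Toyoshima, K., and Iwasaki, A. (2023). Last-iterate convergence with full and noisy feedback in two-player zero-sum games. In \emph{AISTATS}. arXiv:2208.09855.

\bibitem[Anagnostides et~al.(2025)]{Ana25}
Anagnostides, I., Tewolde, E., Zhang, B.~H., Panageas, I., Conitzer, V., and Sandholm, T. (2025). Convergence of regret matching in potential games and constrained optimization. arXiv:2510.17067.

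\bibitem[Borkar(1997)]{Bor97}
Borkar, V.~S. (1997). Stochastic approximation with two time scales. \emph{Systems \& Control Letters}, 29:291--294.

\bibitem[Bowling et~al.(2015)]{BBJT15}
Bowling, M., Burch, N., Johanson, M., and Tammelin, O. (2015). Heads-up limit hold'em poker is solved. \emph{Science}, 347:145--149.

\bibitem[Brown and Sandholm(2019)]{BS19}
Brown, N. and Sandholm, T. (2019). Superhuman AI for multiplayer poker. \emph{Science}, 365:885--890.

\bibitem[Cai et~al.(2025)]{Cai25}
Cai, Y., Farina, G., Grand-Cl\'ement, J., Kroer, C., Lee, C.-W., Luo, H., and Zheng, W. (2025). Last-iterate convergence properties of regret-matching algorithms in games. In \emph{ICLR}. arXiv:2311.00676.

\bibitem[Facchinei and Pang(2003)]{FP03}
Facchinei, F. and Pang, J.-S. (2003). \emph{Finite-Dimensional Variational Inequalities and Complementarity Problems}. Springer.

\bibitem[Farina et~al.(2019)]{FKS19}
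Farina, G., Kroer, C., and Sandholm, T. (2019). Online convex optimization for sequential decision processes and extensive-form games. In \emph{AAAI}.

\bibitem[Farina et~al.(2021)]{FKS21}
Farina, G., Kroer, C., and Sandholm, T. (2021). Faster game solving via predictive Blackwell approachability: Connecting regret matching and mirror descent. In \emph{AAAI}.

\bibitem[Freedman(1975)]{Fre75}
Freedman, D.~A. (1975). On tail probabilities for martingales. \emph{Annals of Probability}, 3:100--118.

\bibitem[Hall and Heyde(1980)]{HH80}
Hall, P. and Heyde, C.~C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.

\bibitem[Hardy(1949)]{Har49}
Hardy, G.~H. (1949). \emph{Divergent Series}. Clarendon Press.

\bibitem[Hart and Mas-Colell(2000)]{HM00}
Hart, S. and Mas-Colell, A. (2000). A simple adaptive procedure leading to correlated equilibrium. \emph{Econometrica}, 68:1127--1150.

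\bibitem[Koshal et~al.(2013)]{KNS13}
Koshal, J., Nedi\'c, A., and Shanbhag, U.~V. (2013). Regularized iterative stochastic approximation methods for stochastic variational inequality problems. \emph{IEEE Transactions on Automatic Control}, 58:594--609.

\bibitem[Lanctot et~al.(2009)]{LWZB09}
Lanctot, M., Waugh, K., Zinkevich, M., and Bowling, M. (2009). Monte Carlo sampling for regret minimization in extensive games. In \emph{NIPS}.

\bibitem[Lee et~al.(2021)]{LKL21}
Lee, C.-W., Kroer, C., and Luo, H. (2021). Last-iterate convergence in extensive-form games. In \emph{NeurIPS}. arXiv:2106.14326.

\bibitem[Li and Huang(2026)]{LH26}
Li, B. and Huang, L. (2026). Why last-iterate scale-invariant regret matching converges linearly? arXiv:2609.38162.

\bibitem[Liu et~al.(2023)]{LOYZ23}
Liu, M., Ozdaglar, A., Yu, T., and Zhang, K. (2023). The power of regularization in solving extensive-form games. In \emph{ICLR}.

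\bibitem[Masaka et~al.(2025)]{Mas25}
Masaka, W., Sakamoto, M., Abe, K., Ariu, K., Sandholm, T., and Iwasaki, A. (2025). On the power of perturbation under sampling in solving extensive-form games. arXiv:2501.16600.

\bibitem[Meng et~al.(2025)]{Meng25}
Meng, L., Yang, T., Zhang, Y., Ge, Z., Yang, S., Ding, T., Li, W., An, B., and Gao, Y. (2025). Efficient last-iterate convergence in solving extensive-form games. In \emph{NeurIPS}. Earlier versions: arXiv:2308.11256.

\bibitem[Mertikopoulos and Sandholm(2016)]{MS16}
Mertikopoulos, P. and Sandholm, W.~H. (2016). Learning in games via reinforcement and regularization. \emph{Mathematics of Operations Research}, 41:1297--1324.

\bibitem[Mertikopoulos and Zhou(2019)]{MZ19}
Mertikopoulos, P. and Zhou, Z. (2019). Learning in games with continuous action sets and unknown payoff functions. \emph{Mathematical Programming}, 173:465--507.

\bibitem[Perolat et~al.(2021)]{Per21}
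Perolat, J., Munos, R., Lespiau, J.-B., et~al. (2021). From Poincar\'e recurrence to convergence in imperfect information games: Finding equilibrium via regularization. In \emph{ICML}.

\bibitem[Rockafellar(1976)]{Roc76}
Rockafellar, R.~T. (1976). Monotone operators and the proximal point algorithm. \emph{SIAM Journal on Control and Optimization}, 14:877--898.

\bibitem[Savc{\i}(2026)]{Sav26}
Savc{\i}, C. (2026). GARIP: A running-average moving reference for last-iterate self-play in two-player zero-sum games. arXiv:2606.22688.

\bibitem[Tammelin(2014)]{Tam14}
Tammelin, O. (2014). Solving large imperfect information games using CFR$^+$. arXiv:1407.5042.

\bibitem[von Stengel(1996)]{vS96}
von Stengel, B. (1996). Efficient computation of behavior strategies. \emph{Games and Economic Behavior}, 14:220--246.

\bibitem[Zinkevich et~al.(2007)]{ZJBP07}
Zinkevich, M., Johanson, M., Bowling, M., and Piccione, C. (2007). Regret minimization in games with incomplete information. In \emph{NIPS}.

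\end{thebibliography}

\end{document}
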